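\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Numerical invariant tori of symplectic integrators\\ under R\"ussmann's condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Ding and Shang (2018). It states that an analytic symplectic integrator with small step size, applied to an integrable Hamiltonian system that is non-degenerate in the sense of R\"ussmann, is smoothly and symplectically conjugate to a family of rotations on a Cantor set of tori of large measure. We regard the step size as the time of a Hamiltonian system and solve the homological equation as a boundary value problem in this time. The resulting iteration is uniform in the step size and uses neither generating functions nor non-degeneracy. R\"ussmann's condition enters once, after passing to the limit. The complement of the tori has relative measure $O(\gamma^{1/\mu_0})$, where $\gamma$ is the Diophantine constant and $\mu_0$ is the index of non-degeneracy. This slightly improves the original bound.
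\end{abstract}

\section{Introduction}

One step of a symplectic integrator, applied to an integrable Hamiltonian system, is a symplectic map close to the exact flow. It is natural to ask whether this map inherits the invariant tori of the flow, because numerical orbits on such tori are stable for all time. The question belongs to KAM theory, with the complication that the twist and the small divisors both vanish with the step size.

Shang~\cite{Sh99,Sh00} answered it under Kolmogorov's non-degeneracy condition. For the weaker condition of R\"ussmann~\cite{Ru}, Moan~\cite{Mo} proposed to embed the integrator in a Hamiltonian flow with one more degree of freedom. Sevryuk observed that the larger system need not be non-degenerate; see the account in~\cite{DS}. Ding and Shang~\cite{DS} then proved the theorem by working with maps. They rescale the actions, invoke the iteration of~\cite{Sh00} for generating functions, and follow the drifting frequencies by means of the chains, the extension theorem and the measure estimates of~\cite{Ru}. Shang and Xu~\cite{SX} later treated nearly integrable systems, again by an iteration on implicitly defined maps.

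In this paper we prove the main theorem of~\cite{DS} from first principles, including the iteration and the Whitney smoothness. No result of KAM theory is quoted. Three observations keep the proof short.
\begin{enumerate}
\item The steps of sizes $\theta\in[0,t]$ form the flow of a Hamiltonian $H(p)+f(p,q,\theta)$ with $f=O(t^s)$, where $s$ is the order. There is no need to make $f$ periodic in $\theta$. It suffices that each change of variables be the same at $\theta=0$ and at $\theta=t$. The homological equation then has an explicit solution in which the step size cancels.
\item The iteration can be arranged so that every loss at step $j$ is at most geometric in $j$, while the error decreases like $2^{-j^2}$. No exponents have to be tracked.
\item Multiplying the increments by cut-off functions gives globally smooth limits. The surviving tori can be read off from the limit frequency alone, so a single measure estimate for a single smooth map is enough.
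\end{enumerate}

The tools are classical, and our contribution is their arrangement. The iteration is Arnold's~\cite{Ar}, with Lie transforms and a passage to the limit as in P\"oschel's lecture~\cite{Po01}. Smooth interpolation of the tori goes back to Chierchia and Gallavotti~\cite{CG} and P\"oschel~\cite{Po82}; see~\cite{CK} for a recent version of Arnold's scheme under Kolmogorov's condition. The step size is used as a time variable by McLachlan and Atela~\cite{MA}. Periodic analytic embeddings, which we avoid, are constructed in~\cite{KP}, and Hamiltonians that are not smooth in time occur in Zharnitsky's work on impacts~\cite{Zh}. Separating convergence from non-degeneracy is an idea of Herman, Sevryuk and R\"ussmann~\cite{Fe,Se,Ru}, and it also guides~\cite{DS}. The sublevel estimate in the appendix is of the type introduced by Pyartli~\cite{Py}.

Section~\ref{s:R} recalls R\"ussmann's condition and states the measure estimate. Section~\ref{s:main} contains the main theorem, and Section~\ref{s:KAM} derives it from a KAM theorem proved there. Section~\ref{s:disc} compares the argument with the original one. Two elementary lemmas are proved in the appendix.

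\section{R\"ussmann non-degeneracy}\label{s:R}

We write $T^n=\R^n/2\pi\Z^n$ and denote Lebesgue measure by $m$. Vectors carry the maximum norm, except that $|k|=|k_1|+\dots+|k_n|$ for $k\in\Z^n$. Let $B\subset\R^n$ be bounded, open and connected, and let $\Sigma=\{u\in\R^n:\ |u_1|+\dots+|u_n|=1\}$.

\begin{definition}
A real analytic map $\omega:B\to\R^n$ is \emph{weakly non-degenerate} if $\langle u,\omega\rangle$ is non-constant for every $u\in\Sigma$. Its \emph{index} with respect to a compact set $\K\subset B$ is the least integer $\mu_0\ge1$ with the following property: for each $(p,u)\in\K\times\Sigma$,
\begin{equation}\label{e:index}
D^\nu\langle u,\omega\rangle(p)\ne0\quad\text{for some }1\le\nu\le\mu_0 .
\end{equation}
\end{definition}

The index is finite. Indeed, by analyticity each pair $(p,u)$ has a non-zero derivative of some positive order, the same order works for nearby pairs, and $\K\times\Sigma$ is compact. In~\cite{DS} the index is defined through the derivatives of orders $0,\dots,\mu_0$ of $\langle u,\omega\rangle+2\pi c_0$, for all unit vectors $(u,c_0)$. This gives the same number, because $c_0$ can be chosen to cancel the term of order zero at any given point.

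As in~\cite{DS}, the Diophantine frequencies for the step size $t$ form the closed set
\[
\Omega_{\gamma,t}=\Big\{\xi\in\R^n:\ |e^{\ii t\langle k,\xi\rangle}-1|\ge\frac{t\gamma}{|k|^\tau}\ \text{ for all }k\in\Z^n\setminus\{0\}\Big\}.
\]
The following lemma is our only use of non-degeneracy. It is proved in Appendix~\ref{a:measure}.

\begin{lemma}\label{l:measure}
Let $\omega$ be weakly non-degenerate, with index $\mu_0$ with respect to $\K$, and let $\tau>(n+1)\mu_0-1$. There are $b,c>0$ such that
\[
m\{p\in\K:\ \omega_*(p)\notin\Omega_{\gamma,t}\}\le c\,\gamma^{1/\mu_0}
\]
for all $\gamma,t\in(0,1]$ and all smooth $\omega_*:B\to\R^n$ with $\|\omega_*-\omega\|_{C^{\mu_0}}\le b$.
\end{lemma}

\section{Main results}\label{s:main}

Let $D\subset\R^{2n}$ be a bounded domain, and let
\begin{equation}\label{e:system}
\dot x=-\partial_yK(x,y),\qquad \dot y=\partial_xK(x,y),\qquad (x,y)\in D,
\end{equation}
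be an analytic integrable system. Thus there is an analytic symplectic diffeomorphism $\Psi:B\times T^n\to D$ with $K\circ\Psi(p,q)=H(p)$. The frequency map is $\omega=\nabla H$. For a fixed $\rho>0$ put
\[
\K=\{p\in B:\ \operatorname{dist}_2(p,\partial B)\ge2\rho\},\qquad \widetilde D=\Psi(\K\times T^n),
\]
where $\operatorname{dist}_2$ is the Euclidean distance. We leave aside the vacuous case $m(\K)=0$.

An \emph{analytic symplectic integrator of order $s\ge1$} has a one-step map $G_K^t(x,y)$ that is real analytic in $(x,y,t)$ near $D\times\{0\}$ and differs from the flow of~\eqref{e:system} by $O(t^{s+1})$. It is symplectic in the exact sense: it preserves the integrals $\oint x\,dy$ over closed curves.

\begin{remark}
Exactness is also used in~\cite{DS}, where the integrator is represented by a generating function periodic in the angles. It cannot be omitted, since the symplectic map $(p,q)\mapsto(p+t^{s+1}e_1,\,q+t\omega(p))$ has no invariant torus. It is automatic for a scheme that is symplectic for every smooth Hamiltonian and whose small steps use $K$ only near the starting point, such as a symplectic Runge--Kutta method. To see this, cut $K$ off away from a given closed curve. The step map is then symplectic on a ball containing the curve, and Stokes' theorem applies.
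\end{remark}

\begin{theorem}\label{t:main}
Let $\omega$ be weakly non-degenerate, with index $\mu_0$ with respect to $\K$, and fix $\tau>(n+1)\mu_0-1$. Let $G_K^t$ be an analytic symplectic integrator of order $s$ for~\eqref{e:system}. For every sufficiently small $\gamma>0$ there is $t_0>0$ such that, for each $t\in(0,t_0]$, there are a Cantor set $\K_{\gamma,t}\subset\K$, a set $D_{\gamma,t}\subset\widetilde D$, a $C^\infty$ map $\omega_t:\K_{\gamma,t}\to\Omega_{\gamma,t}$ and a $C^\infty$ symplectic diffeomorphism $\Psi_t:\K_{\gamma,t}\times T^n\to D_{\gamma,t}$, analytic in $q$, with the following properties.

{\rm(i)} On $\K_{\gamma,t}\times T^n$,
\[
\Psi_t^{-1}\circ G_K^t\circ\Psi_t(p,q)=(p,\,q+t\omega_t(p)).
\]

{\rm(ii)} $m(D_{\gamma,t})\ge(1-c_1\gamma^{1/\mu_0})\,m(\widetilde D)$, with $c_1$ independent of $\gamma$ and $t$.

{\rm(iii)} For every $l$, the $C^l$ norms of $\omega_t-\omega$ and $\Psi^{-1}\circ\Psi_t-\id$ are at most $C_{l,\gamma}t^s$.
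\end{theorem}

Smoothness is meant in the sense of Whitney. We construct $\omega_t$ as a $C^\infty$ map on $B$, and $\Psi_t$ as a $C^\infty$ diffeomorphism defined near $\K\times T^n$ whose Jacobian matrix is symplectic at each point of $\K_{\gamma,t}\times T^n$. The norms in (iii) are those of these extensions.

\begin{remark}
The main theorem of~\cite{DS} consists of (i) and of (ii) with $\gamma^{1/\mu_0-1/(\kappa\mu_0)}$ in place of $\gamma^{1/\mu_0}$, for a given $\kappa>1$. Since $\gamma\le1$, Theorem~\ref{t:main} implies it for every $\kappa$.
\end{remark}

The consequences for first integrals and energy drawn in~\cite{DS} follow at once.

\begin{corollary}\label{c:integrals}
On $D_{\gamma,t}$ the integrator has $n$ independent $C^\infty$ first integrals in involution. Their common level sets are the invariant tori, and they differ from the actions by $O(t^s)$ in every $C^l$ norm. Along each numerical orbit in $D_{\gamma,t}$ the energy $K$ varies by $O(t^s)$ for all time.
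\end{corollary}

\begin{proof}
Take the $p$-components of $\Psi_t^{-1}$ and use (i) and (iii). For the last statement, note that $K\circ\Psi_t(p,q)=H(p)+O(t^s)$.
\end{proof}

\section{KAM theorem for short-time Hamiltonian maps}\label{s:KAM}

For a set $A$, let $A+r$ be its open complex $r$-neighbourhood. Put
\[
T^n_\sigma=\{q\in\mathbb{C}^n/2\pi\Z^n:\ |\operatorname{Im}q|<\sigma\},\qquad \Xi=(\K+2\sigma)\times T^n_{2\sigma}.
\]
Time is denoted by $\theta$ and runs over $[0,t]$. A function $F(p,q,\theta)$ is \emph{admissible} on an open set $V$ if it is $C^\infty$ on $V\times[0,t]$, holomorphic in $(p,q)$, and real for real $(p,q)$. It need not be periodic in $\theta$. We write $|F|_V$ for the supremum of $|F|$ on $V\times[0,t]$, and $X_F=(-\partial_qF,\partial_pF)$ for the Hamiltonian vector field. Compositions are taken at fixed $\theta$.

\begin{theorem}\label{t:KAM}
Let $\K\subset\R^n$ be compact, let $\sigma,\gamma\in(0,1]$ and $\tau\ge1$. Let $H$ be holomorphic on $\K+2\sigma$ and real for real $p$, and put $\omega=\nabla H$. There are positive constants $\eps_*,C_0,C_1,\dots$, depending only on these data, with the following property.

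Let $0<t\le1$, and let $f$ be admissible on $\Xi$ with $|f|_\Xi\le\eps\le\eps_*$. Then there are $h\in C^\infty(\R^n)$ and a $C^\infty$ diffeomorphism $\Phi$ of $\R^n\times T^n$ such that
\begin{equation}\label{e:close}
\|h\|_{C^l}+\|\Phi-\id\|_{C^l}\le C_l\,\eps\qquad(l\ge0).
\end{equation}
Put $\omega_*=\omega+\nabla h$. For all $p\in\K$ with $\omega_*(p)\in\Omega_{\gamma,t}$ and all $q\in T^n$:

{\rm(i)} $D\Phi(p,q)$ is symplectic and $\Phi(p,\cdot)$ is analytic;

{\rm(ii)} the solution of $\dot z=X_{H+f}(z,\theta)$ with $z(0)=\Phi(p,q)$ stays in $\Xi$ for $0\le\theta\le t$, and $z(t)=\Phi(p,q+t\omega_*(p))$.
\end{theorem}

No non-degeneracy is assumed here, and $\eps_*$ does not depend on $t$. The link with integrators is the next lemma, which is proved in Appendix~\ref{a:flow} by differentiating $G_K^\theta$ with respect to $\theta$.

\begin{lemma}\label{l:flow}
In the setting of Section~\ref{s:main} there are $\sigma\in(0,1]$ and $C>0$ such that $H$ is holomorphic on $\K+2\sigma$ and the following holds for all small $t>0$. There is an admissible $f$ on $\Xi$ with $|f|_\Xi\le Ct^s$ such that every real solution $z:[0,t]\to\Xi$ of $\dot z=X_{H+f}(z,\theta)$ satisfies $\Psi(z(t))=G_K^t(\Psi(z(0)))$.
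\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\gamma\in(0,1]$. Each point of $\partial\K$ lies on the boundary of an open Euclidean ball of radius $2\rho$ disjoint from $\K$, so it is not a density point of $\K$. Hence $m(\partial\K)=0$ by Lebesgue's density theorem. We can therefore choose a compact set $\K'$ in the interior of $\K$, all of whose points have only irrational coordinates, with $m(\K\setminus\K')\le\gamma$. This set is totally disconnected.

For small $t$, apply Theorem~\ref{t:KAM} to the function $f$ of Lemma~\ref{l:flow}, with $\eps=Ct^s$. Put $\omega_t=\omega_*$ and $\Psi_t=\Psi\circ\Phi$. Then~\eqref{e:close} gives (iii). For $t$ small in terms of $\gamma$, it also gives $\Phi(\K'\times T^n)\subset\K\times T^n$ and $\|\omega_t-\omega\|_{C^{\mu_0}}\le b$.

By Lemma~\ref{l:measure}, the compact set $\{p\in\K':\omega_t(p)\in\Omega_{\gamma,t}\}$ has measure at least $m(\K)-(1+c)\gamma^{1/\mu_0}$, which is positive for small $\gamma$. Let $\K_{\gamma,t}$ be the support of Lebesgue measure restricted to this set. It has the same measure and no isolated points, so it is a Cantor set. Put $D_{\gamma,t}=\Psi_t(\K_{\gamma,t}\times T^n)\subset\widetilde D$.

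Statement (i) follows from Theorem~\ref{t:KAM}(ii) and Lemma~\ref{l:flow}. By Theorem~\ref{t:KAM}(i), the diffeomorphism $\Psi_t$ is symplectic and analytic in $q$ on $\K_{\gamma,t}\times T^n$. In particular its Jacobian determinant is $1$ there, so $m(D_{\gamma,t})=(2\pi)^nm(\K_{\gamma,t})$. As $m(\widetilde D)=(2\pi)^nm(\K)$, we obtain (ii) with $c_1=(1+c)/m(\K)$.
\end{proof}

\subsection{The iteration}\label{ss:iteration}

For $j\ge0$ set
\[
\eps_j=2^{-j^2}\eps,\qquad \sigma_j=(1+2^{-j})\sigma,\qquad N_j=4^jN,\qquad d_j=\gamma N_j^{-\tau},\qquad r_j=4^{-(\tau+1)j}r .
\]
The integer $N$ is chosen so large that
\begin{equation}\label{e:tail}
\sum_{|k|>N_j}e^{-|k|(\sigma_j-\sigma_{j+1})}\le4^{-j-1}\qquad(j\ge0).
\end{equation}
This is possible because, on splitting the exponent into two halves, the sum is at most $\exp(-2^{j-2}N\sigma)\,(1+2^{j+3}/\sigma)^n$. Next put $M=1+\sup_{\K+\sigma}\|D\omega\|$ and $r=\min\{\sigma,\ \gamma/(24MN^{\tau+1})\}$. Then
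\begin{equation}\label{e:radii}
3MN_jr_{j+1}\le d_j/8,\qquad r_{j+1}\le r_j/16,\qquad 2r_{j+1}\le\sigma_j-\sigma_{j+1}.
\end{equation}

We write $a_j\lesssim b_j$ if $a_j\le C^{j+1}b_j$ with a constant $C$ that depends only on the data of Theorem~\ref{t:KAM}, and not on $j$, $t$, $\eps$ or $f$. For example, $N_j$, $1/d_j$ and $1/r_{j+1}$ are all $\lesssim1$. Since $\eps_{j+\nu}\le2^{-\nu^2}\eps_j$, for each fixed $C$ we have
\begin{equation}\label{e:sum}
\sum_{\nu\ge j}C^{\nu+1}\eps_\nu\lesssim\eps_j .
\end{equation}
The case $j=0$ shows that a sequence which is $\lesssim\eps_j$ has sum $O(\eps)$. It also shows that such a sequence lies below any prescribed positive geometric sequence, for all $j$ at once, if $\eps_*$ is small. We refer to these two facts as \emph{smallness}. They are used to impose finitely many conditions on $\eps_*$, none of which depends on $j$.

Starting from $\K_0=\K$, $f_0=f$ and $\Phi_0=\id$, we shall construct admissible functions $f_j$ and $\Phi_j-\id$ on
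\[
V_j=(\K_j+r_j)\times T^n_{\sigma_j}.
\]
Let $\bar f_j(p)$ be the mean of $f_j$ over $T^n\times[0,t]$. The integrable parts and the compact sets $\K_j$ are defined recursively by
\begin{gather}
H_j=H+\bar f_0+\dots+\bar f_{j-1},\qquad \omega_j=\nabla H_j,\nonumber\\
\K_{j+1}=\big\{p\in\K_j:\ |e^{\ii t\langle k,\omega_j(p)\rangle}-1|\ge td_j/2\ \text{ for }0<|k|\le N_j\big\}.\label{e:Kj}
\end{gather}
These sets are allowed to be empty, in which case the statements about them are vacuous.

\begin{lemma}\label{l:iteration}
If $\eps_*$ is small, then $f_j$ and $\Phi_j$ can be chosen so that for all $j$:

{\rm(a)} $|f_j|_{V_j}\le\eps_j$ and $|\Phi_j-\id|_{V_j}\le r_1+\dots+r_j\le1$;

{\rm(b)} $\Phi_j(\cdot,\theta):V_j\to V_0$ is symplectic, $\Phi_j(\cdot,0)=\Phi_j(\cdot,t)$, and $\Phi_j$ carries real solutions for $H_j+f_j$ to solutions for $H+f$, that is,
\begin{equation}\label{e:transport}
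\partial_\theta\Phi_j+D\Phi_j\,X_{H_j+f_j}=X_{H+f}\circ\Phi_j\quad\text{at real points of }V_j;
\end{equation}

{\rm(c)} $|\Phi_{j+1}-\Phi_j|_{V_{j+1}}\lesssim\eps_j$.
\end{lemma}

\begin{proof}
Statements (a) and (b) hold for $j=0$. Assume them up to the index $j$. The estimates below use only (a), so their constants do not accumulate. By~\eqref{e:radii}, the set $U=V_{j+1}+2r_{j+1}$ is contained in $V_j$. Its projection to the actions is $P=\K_{j+1}+3r_{j+1}$.

\medskip\noindent\emph{Step 1: the divisors.}
For $\nu<j$ we have $P\subset\K_\nu+r_\nu/2$, so Cauchy's estimate bounds the Hessian of $\bar f_\nu$ on $P$ by $C^{\nu+1}\eps_\nu$. By smallness, $\|D\omega_j\|\le M$ on $P$.

Let $p\in P$ and $0<|k|\le N_j$. Choose $p_0\in\K_{j+1}$ with $|p-p_0|<3r_{j+1}$, and put $a=\langle k,\omega_j(p)\rangle$ and $a_0=\langle k,\omega_j(p_0)\rangle$. Then $a_0$ is real, and $|a-a_0|\le d_j/8\le1$ by~\eqref{e:radii}. Hence $|e^{\ii ta}-e^{\ii ta_0}|\le2t|a-a_0|\le td_j/4$. With~\eqref{e:Kj} we obtain
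\begin{equation}\label{e:divisor}
|e^{\ii ta}-1|\ge td_j/4,\qquad |e^{\pm\ii\theta a}|\le3\quad(0\le\theta\le t).
\end{equation}

\noindent\emph{Step 2: the homological equation.}
Expand $f_j=\sum_kc_k(p,\theta)e^{\ii\langle k,q\rangle}$. By analyticity, $|c_k|\le\eps_je^{-|k|\sigma_j}$. Write $f_j=\bar f_j+g+R$, where $R$ is the sum of the terms with $|k|>N_j$. By~\eqref{e:tail},
\begin{equation}\label{e:R}
|R|_{V_{j+1}}\le4^{-j-1}\eps_j=\eps_{j+1}/2 .
\end{equation}
On $U$ we solve the boundary value problem
\begin{equation}\label{e:homological}
\partial_\theta S+\langle\omega_j,\partial_qS\rangle=g,\qquad S|_{\theta=0}=S|_{\theta=t},
\end{equation}
by $S=\sum_{|k|\le N_j}S_k(p,\theta)e^{\ii\langle k,q\rangle}$. Omitting the argument $p$, we take $S_0(\theta)=\int_0^\theta(c_0(v)-\bar f_j)\,dv$ and, for $k\ne0$ and $a=\langle k,\omega_j(p)\rangle$,
\begin{equation}\label{e:Sk}
S_k(\theta)=e^{-\ii\theta a}\left(\int_0^\theta e^{\ii va}c_k(v)\,dv+\frac1{e^{\ii ta}-1}\int_0^te^{\ii va}c_k(v)\,dv\right).
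\end{equation}
Both conditions in~\eqref{e:homological} follow by substitution. For real $p$ we have $S_{-k}=\overline{S_k}$, so $S$ is admissible.

In~\eqref{e:Sk}, the length $t$ of the last integral cancels the factor $t$ in~\eqref{e:divisor}. Thus $|S_k|\le45\,d_j^{-1}\eps_je^{-|k|\sigma_j}$, and this also holds for $k=0$. The number of modes is at most $(2N_j+1)^n\lesssim1$. Therefore
\[
|g|_U\lesssim\eps_j,\qquad |S|_U\lesssim\eps_j .
\]

\noindent\emph{Step 3: the change of variables.}
By Cauchy's estimate, $|X_S|\lesssim\eps_j$ on $V_{j+1}+r_{j+1}$. By smallness this bound is at most $r_{j+1}/2$. The flow $\phi^u$ of $X_S$, with $\theta$ frozen, is therefore defined on $V_{j+1}$ for $0\le u\le1$, and $\phi^u-\id$ is admissible and obeys the same bounds. Cauchy's estimate on the segment from $z$ to $\phi^u(z)$ gives, for every admissible $F$ on $U$,
\begin{equation}\label{e:compose}
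|F\circ\phi^u-F|_{V_{j+1}}\lesssim\eps_j\,|F|_U .
\end{equation}
Put $\Phi_{j+1}=\Phi_j\circ\phi^1$. This map is symplectic, sends $V_{j+1}$ into $V_0$, and satisfies the second bound in (a). It is the same at $\theta=0$ and $\theta=t$, because $S$ is. Statement (c) follows from~\eqref{e:compose} with $F=\Phi_j-\id$, since $\Phi_{j+1}-\Phi_j=(F\circ\phi^1-F)+(\phi^1-\id)$.

\medskip\noindent\emph{Step 4: the new Hamiltonian.}
Introduce a momentum $E$ conjugate to $\theta$, so that the system becomes autonomous with Hamiltonian $E+H_j+f_j$. In the extended space the flow of $S$ is symplectic, fixes $\theta$, and acts on $(p,q)$ by $\phi^u$. By~\eqref{e:homological}, the derivative of $E+H_j$ along this flow is $-g$. Its time-one map therefore pulls $E+H_j+f_j$ back to
\[
E+H_j-\int_0^1g\circ\phi^u\,du+f_j\circ\phi^1=E+H_{j+1}+f_{j+1},
\]
where
\[
f_{j+1}=R+(f_j\circ\phi^1-f_j)-\int_0^1(g\circ\phi^u-g)\,du .
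\]
Hence $\phi^1$ carries solutions for $H_{j+1}+f_{j+1}$ to solutions for $H_j+f_j$, which completes (b). The function $f_{j+1}$ is admissible on $V_{j+1}$. By~\eqref{e:compose}, its last two terms are $\lesssim\eps_j^2$. By smallness they contribute at most $4^{-j-1}\eps_j=\eps_{j+1}/2$. Together with~\eqref{e:R}, this gives $|f_{j+1}|_{V_{j+1}}\le\eps_{j+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:KAM}}\label{ss:limit}

\noindent\emph{Smooth limits.}
Let $\chi_j(p)$ be the indicator function of the real $r_j/2$-neighbourhood of $\K_j$, convolved with a fixed mollifier rescaled to radius $r_j/4$. Then $\chi_j=1$ near $\K_j$, its support lies within $3r_j/4$ of $\K_j$, and its derivatives of order $l$ are $O(r_j^{-l})$. If $F$ is holomorphic on $V_j$, extend $\chi_jF$ by zero to $\R^n\times T^n$. Cauchy's estimate and Leibniz' rule give $\|\chi_jF\|_{C^l}\lesssim|F|_{V_j}$, with a constant that also depends on $l$. By Lemma~\ref{l:iteration} and~\eqref{e:sum}, the series
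\begin{equation}\label{e:series}
h=\sum_{j\ge0}\chi_j\bar f_j,\qquad \Phi=\id+\sum_{j\ge0}\chi_{j+1}\,(\Phi_{j+1}-\Phi_j)\big|_{\theta=0}
\end{equation}
converge in every $C^l$ and satisfy~\eqref{e:close}. This needs no further condition on $\eps_*$. Requiring in addition that $\|D\Phi-I\|\le1/2$ makes $\Phi$ a diffeomorphism.

\medskip\noindent\emph{Diophantine points are never removed.}
Fix $p\in\K$ with $\omega_*(p)\in\Omega_{\gamma,t}$. Suppose that $p\in\K_j$. Then $\chi_0,\dots,\chi_j$ equal $1$ near $p$, so by~\eqref{e:sum}
\begin{equation}\label{e:drift}
|\omega_*(p)-\omega_j(p)|\le\sum_{\nu\ge j}\|\chi_\nu\bar f_\nu\|_{C^1}\lesssim\eps_j .
\end{equation}
By smallness this is at most $d_j/(2N_j)$. For $0<|k|\le N_j$ it follows that
\[
|e^{\ii t\langle k,\omega_j(p)\rangle}-1|\ge t\gamma|k|^{-\tau}-td_j/2\ge td_j/2 ,
\]
so $p\in\K_{j+1}$. By induction, $p$ belongs to every $\K_j$.

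The $j$-th partial sum of the series for $\Phi$ therefore coincides with $\Phi_j(\cdot,0)$ near $\{p\}\times T^n$. Hence $D\Phi(p,q)=\lim_jD\Phi_j(p,q,0)$ is symplectic. By Lemma~\ref{l:iteration}(c), the maps $\Phi_j(p,\cdot,0)$ converge uniformly on $T^n_\sigma$, so $\Phi(p,\cdot)$ is analytic. This proves (i).

\medskip\noindent\emph{The conjugacy.}
Put $\zeta(\theta)=(p,q+\theta\omega_*(p))$ and $z_j(\theta)=\Phi_j(\zeta(\theta),\theta)$. By~\eqref{e:transport},
\[
\dot z_j-X_{H+f}(z_j,\theta)=D\Phi_j(\zeta,\theta)\,\Big[\big(0,\ \omega_*(p)-\omega_j(p)\big)-X_{f_j}(\zeta,\theta)\Big].
\]
On $\K_j\times T^n$, Lemma~\ref{l:iteration}(a) and Cauchy's estimate give $\|D\Phi_j\|\lesssim1$ and $|X_{f_j}|\lesssim\eps_j$. With~\eqref{e:drift}, the right-hand side is $\lesssim\eps_j$, so it tends to zero uniformly on $[0,t]$. By Lemma~\ref{l:iteration}(c), the curves $z_j$ converge uniformly to a curve $z$. They lie in the real part of $V_0$, whose closure is a compact subset of $\Xi$. Passing to the limit in the integrated equation shows that $\dot z=X_{H+f}(z,\theta)$. Finally $z(0)=\Phi(\zeta(0))$, and $z(t)=\Phi(\zeta(t))$ because $\Phi_j(\cdot,t)=\Phi_j(\cdot,0)$. This proves (ii).\qed

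\begin{remark}
The constant in the frequency estimate of Theorem~\ref{t:main}(iii) can be taken independent of $\gamma$ once $t$ is small in terms of $\gamma$ and $l$. Indeed, $R$ has mean zero, so $|\bar f_{j+1}|\lesssim\eps_j^2$. Also $\bar f_0$ is holomorphic on $\K+2\sigma$, so $\chi_0$ may be replaced by a cut-off independent of $\gamma$. Then $\|h\|_{C^l}\le C_l'\eps+C_{l,\gamma}''\eps^2$, with $C_l'$ independent of $\gamma$.
\end{remark}

\section{Discussion}\label{s:disc}

Each of the main devices in~\cite{DS} has a short replacement here. The iteration on implicitly defined maps, with its analytic approximations, is replaced by Lemma~\ref{l:iteration}, where uniformity in the step size comes from the one formula~\eqref{e:Sk}. The two series~\eqref{e:series} provide the Whitney smoothness. The chains of frequency maps and their extensions are replaced by the inequality~\eqref{e:drift}. The actions are not rescaled, and for this reason the parameter $\kappa$ does not appear.

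Sevryuk's objection to~\cite{Mo} does not affect the argument. The extended phase space serves only to compute a change of variables, and non-degeneracy is applied only to the $n$-dimensional map $\omega_*$, which is close to $\omega$.

As in the main theorem of~\cite{DS}, the bound $t_0$ on the step size depends on $\gamma$ in an unspecified way. We have not tried to recover the explicit smallness condition in the auxiliary theorem on maps in Section~4 of that paper, since the main theorem does not require it.

\appendix
\section{Proofs of the two elementary lemmas}

\subsection{Proof of Lemma~\ref{l:measure}}\label{a:measure}

We begin in one variable. Let $\psi$ be smooth on a compact interval, with $|\psi^{(\nu)}|\ge\beta>0$ for some $\nu\ge1$. Suppose that $A=\{|\psi|\le\delta\}$ has length $(\nu+1)d>0$. Then $A$ cannot be covered by $\nu$ intervals of length $d$. Choosing points from left to right, we find $x_0,\dots,x_\nu\in A$ at mutual distances at least $d$. The mean value theorem for divided differences gives
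\[
\frac{\beta}{\nu!}\le\bigg|\sum_{i=0}^\nu\frac{\psi(x_i)}{\prod_{l\ne i}(x_i-x_l)}\bigg|\le\frac{(\nu+1)\delta}{d^\nu}.
\]
Hence the length of $A$ is at most $C(\delta/\beta)^{1/\nu}$, with $C$ depending only on $\nu$.

By~\eqref{e:index}, for each $(p,u)\in\K\times\Sigma$ there are $1\le\nu\le\mu_0$ and a real unit vector $v$ with $\partial_v^\nu\langle u,\omega\rangle(p)\ne0$. By compactness there are $\beta>0$ and finitely many products $Q\times W$ covering $\K\times\Sigma$, with $Q\subset B$ a closed ball and $W\subset\Sigma$, such that $|\partial_v^\nu\langle u,\omega\rangle|\ge2\beta$ on each product for its own $\nu$ and $v$. If $b\le1$ is small, then $|\partial_v^\nu\langle u,\omega_*\rangle|\ge\beta$ there. Apply the one-variable estimate on the chords of $Q$ parallel to $v$, and use Fubini's theorem. We obtain
\begin{equation}\label{e:sublevel}
m\{p\in\K:\ |\langle u,\omega_*(p)\rangle-a|\le\delta\}\le C\delta^{1/\mu_0}\qquad(u\in\Sigma,\ a\in\R,\ 0<\delta\le2).
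\end{equation}
Here and below $C$ is independent of $u$, $a$, $\delta$, $\omega_*$, $\gamma$ and $t$.

Now let $p\in\K$ and $\omega_*(p)\notin\Omega_{\gamma,t}$. Since $|e^{\ii x}-1|\ge\frac12\operatorname{dist}(x,2\pi\Z)$, there are $k\ne0$ and $l\in\Z$ with
\[
\Big|\Big\langle\frac{k}{|k|},\omega_*(p)\Big\rangle-\frac{2\pi l}{t|k|}\Big|\le\frac{2\gamma}{|k|^{\tau+1}} .
\]
As $t\le1$ and $|\omega_*|\le1+\max_\K|\omega|$ on $\K$, at most $C|k|$ integers $l$ can occur for a given $k$. By~\eqref{e:sublevel}, the set of such $p$ has measure at most
\[
C\gamma^{1/\mu_0}\sum_{k\ne0}|k|^{1-(\tau+1)/\mu_0}.
\]
The series converges because $(\tau+1)/\mu_0>n+1$.\qed

\subsection{Proof of Lemma~\ref{l:flow}}\label{a:flow}

Write $G^\theta=G_K^\theta$. Choose a connected open set $B'\supset\K$ with compact closure in $B$, and put $D'=\Psi(B'\times T^n)$. Since $G^0=\id$, the map $(w,\theta)\mapsto(G^\theta(w),\theta)$ is an analytic diffeomorphism between two neighbourhoods of $\overline{D'}\times\{0\}$. For some $t_1>0$, the vector field
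\[
Z_\theta=(\partial_\theta G^\theta)\circ(G^\theta)^{-1}
\]
is therefore analytic on $D'\times(-2t_1,2t_1)$. Along each of its solutions $w(\theta)$ the point $(G^\theta)^{-1}(w(\theta))$ is constant, so $w(\theta)=G^\theta(w(0))$. Since the integrator has order $s$, we have $\partial_\theta G^\theta=X_K\circ G^\theta+O(\theta^s)$. Thus $Z_\theta=X_K+\theta^sY_\theta$ with $Y$ analytic.

Let $\Gamma$ be a closed curve in $D'$. By exactness, the integral of $x\,dy$ over $G^{\theta'}\circ(G^\theta)^{-1}(\Gamma)$ does not depend on $\theta'$. Its derivative at $\theta'=\theta$ is the integral over $\Gamma$ of the contraction $\iota_{Z_\theta}(dx\wedge dy)$, which consequently vanishes. The same is true for $X_K$, and hence for $Y_\theta$, by continuity also at $\theta=0$. Integrating $-\iota_{Y_\theta}(dx\wedge dy)$ from a base point, we obtain a single-valued analytic Hamiltonian $L(w,\theta)$ for $Y_\theta$.

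Put $f(p,q,\theta)=\theta^sL(\Psi(p,q),\theta)$. Since $\Psi$ is symplectic, it carries solutions for $H+f$ to solutions of $Z_\theta$. The functions $H$ and $L(\Psi(p,q),\theta)$ are real analytic near the compact set $\K\times T^n\times[0,t_1]$. For small $\sigma$, the real part of $\Xi$ lies in $B'\times T^n$, and these functions extend holomorphically and boundedly to a neighbourhood of $\Xi\times[0,t_1]$. For $t\le t_1$, the restriction of $f$ to $0\le\theta\le t$ is then admissible and satisfies $|f|_\Xi\le Ct^s$.\qed

\end{document}
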